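\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{On blow-up solutions of differential equations\\ and invariant measures at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give blow-up criteria for asymptotically quasi-homogeneous ordinary differential equations which involve no hyperbolicity.
A divergent solution blows up at the self-similar (type-I) rate if and only if every invariant measure on its limit set at infinity has positive mean radial growth.
Moreover, every ergodic measure at infinity with positive mean radial growth induces blow-up solutions, whatever the lower-order terms are, provided that they are smaller by a power.
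This yields a necessary and sufficient condition for the existence of type-I blow-up.
It also shows that almost every polynomial vector field either is dissipative or has a blow-up solution, according to the sign of one number.
Three demonstrations mark the limits of the theory.
Power decay cannot be replaced by any slower decay; some cubic systems blow up but have no type-I blow-up solution; and chaotic attractors at infinity robustly produce a logarithmic correction to the rate, whose exponent we determine.
\end{abstract}

\section{Introduction}
Two basic questions about a nonlinear system $y'=f(y)$ are whether some solution diverges at a finite time $t_{\max}$, and how fast it does so.
Compactification turns them into questions on dynamical systems.
Infinity becomes an invariant hypersurface, the {\em horizon}, and divergent solutions become trajectories approaching it.
\par
Elias and Gingold \cite{EG} used this idea for stable equilibria at infinity.
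Matsue \cite{M18} developed it for asymptotically quasi-homogeneous vector fields of order $k+1$.
His main theorems say that trajectories on stable manifolds of hyperbolic equilibria and hyperbolic periodic orbits on the horizon blow up at the {\em type-I} rate $(t_{\max}-t)^{-1/k}$, if the desingularized vector field is $C^1$ up to the horizon.
General invariant sets, hyperbolic or not, were left there as a problem.
\par
Several cases have been treated since.
Non-hyperbolic examples with other rates are analyzed through center manifolds in \cite{M19}.
The general theorem of \cite{M25} concerns trajectories converging exponentially to a single trajectory on the horizon, as happens for normally hyperbolic invariant manifolds.
It proves blow-up and, under a further assumption on the exponent of convergence, gives the rate up to a factor $(t_{\max}-t)^{o(1)}$.
In \cite{M26} periodic blow-up is obtained from periodic self-similar profiles and their characteristic multipliers.
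Earlier, Kozlov and Furta \cite{KF} showed without hyperbolicity that exact power-law solutions of a quasi-homogeneous truncation extend to the full system.
For polynomial systems, Graf, Kevrekidis and Townsend \cite{GKT} detect blow-up in a fixed direction, and leave other types unresolved in dimensions three and higher.
\par\bigskip
Our aim is to replace these sufficient conditions by necessary and sufficient ones.
To each invariant probability measure $\mu$ on the horizon we attach its mean radial growth $\lambda(\mu)$, and we prove the following.
\begin{itemize}
\item A divergent solution is a type-I blow-up solution {\em if and only if} $\lambda(\mu)>0$ for all $\mu$ on its limit set, and then its leading term is explicit (Theorem \ref{thm-typeI}).
Neither hyperbolicity, nor asymptotic phase, nor smoothness up to the horizon is needed.
All hyperbolic sets and compact normally hyperbolic invariant manifolds are covered (Corollary \ref{cor-hyp}).
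\item {\em Every} ergodic $\mu$ with $\lambda(\mu)>0$ induces blow-up solutions, if the principal part is $C^{1,\gamma}$ and the remaining terms are smaller by a power (Theorem \ref{thm-erg}).
This gives an exact criterion for the existence of type-I blow-up (Theorem \ref{thm-exist}).
\item The sign of $\Lambda=\max_\mu\lambda(\mu)$ decides whether a blow-up solution of any kind exists, unless $\Lambda=0$ (Theorem \ref{thm-tri}).
Among polynomial systems of any given degree and dimension, the exceptional case is nowhere dense and has measure zero (Corollary \ref{cor-poly}).
\end{itemize}
\par
The tools have a history in neighboring problems.
Time averages of the radial velocity were used by Drivas and Mailybaev \cite{DM} for attractors associated with a non-Lipschitz singularity.
Invariant measures on the sphere enter the proof by Shevchenko, Liu and Liu \cite{SLL} that asymptotic stability of homogeneous polynomial systems is undecidable.
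Testing an invariant boundary against its invariant measures is standard in the theory of permanence \cite{GH,S}.
In particular, Schreiber \cite{S} uses Pesin's stable manifolds to find orbits converging to such a boundary.
That argument is the closest relative of Theorem \ref{thm-erg}, and requires smoothness up to the boundary.
We use the Lyapunov--Perron method instead, which allows merely continuous lower-order terms under a decay condition that turns out to be optimal.
\par\bigskip
Section \ref{sec-dyn} introduces the dynamics at infinity and its invariant measures.
Section \ref{sec-blow} contains the blow-up criteria.
Sections \ref{sec-d1}, \ref{sec-d2} and \ref{sec-d3} present demonstrations, each of which disproves a natural strengthening of these criteria.

\section{Compactifications and dynamics at infinity}
\label{sec-dyn}

\subsection{Quasi-homogeneous vector fields}
Fix $k>0$ and integers $\alpha_1,\dots,\alpha_l>0$, $\alpha_{l+1}=\dots=\alpha_n=0$, where $1\le l\le n$.
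Put $A={\rm diag}(\alpha_1,\dots,\alpha_n)$, so that $r^Ay=(r^{\alpha_1}y_1,\dots,r^{\alpha_n}y_n)$ for $r>0$.
Let $U=\R^l\times\tilde U$ with $\tilde U\subset\R^{n-l}$ open.
With $c$ the least common multiple of $\alpha_1,\dots,\alpha_l$, set
\[
p(y)=\Big(\sum_{i\le l}y_i^{2c/\alpha_i}\Big)^{1/2c},\qquad U_*=\{y\in U\mid p(y)>0\},\qquad \E=\{x\in U\mid p(x)=1\}.
\]
Positive coefficients in the sum, as in \cite{M18}, would change nothing below.
We have $p(r^Ay)=rp(y)$, and hence $\langle\nabla p(x),Ax\rangle=1$ on the horizon $\E$.
We consider
\begin{equation}
\label{ode}
y'=f(y),
\end{equation}
where $f:U\to\R^n$ is continuous, and write $f_r(y)=r^{-k}r^{-A}f(r^Ay)$.
Asymptotic quasi-homogeneity of type $\alpha$ and order $k+1$ is assumed throughout, in the following form.
\begin{description}
\item[(H0)] As $r\to\infty$, $f_r$ converges uniformly on compact subsets of $U_*$ to a locally Lipschitz vector field $F$.
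\end{description}
We call $F$ the {\em principal part}. It satisfies $F_r=F$.
Where stated, we also assume:
\begin{description}
\item[(H1)] For some $\gamma\in(0,1]$ and $\delta>0$, $F$ is locally $C^{1,\gamma}$ on $U_*$, and $f_r-F=O(r^{-\delta})$ uniformly on compact subsets of $U_*$.
\end{description}
For polynomial $f$, (H1) follows from (H0), because $f_r$ is a finite sum of powers of $r$.

\begin{dfn}\rm
A solution $y:[t_0,t_{\max})\to U$ is {\em divergent} if $p(y(t))\to\infty$ as $t\to t_{\max}\le\infty$, while $(y_{l+1},\dots,y_n)$ stays in a compact subset of $\tilde U$.
It is a {\em blow-up solution} if also $t_{\max}<\infty$, and we then write $\theta=t_{\max}-t$.
A blow-up solution is of {\em type I} if $\theta^{1/k}p(y(t))$ is bounded.
\end{dfn}

\subsection{Desingularized vector fields}
Write $y=e^{\rho A}x$ with $\rho=\log p(y)$ and $x\in\E$, and desingularize time by $d\tau=p(y)^kdt$.
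With $s=e^{-\rho}$, this is a directional compactification as in \cite{M18}.
Denoting $d/d\tau$ by a dot, we obtain
\begin{equation}
\label{polar}
\dot\rho=\langle\nabla p(x),f_{e^\rho}(x)\rangle,\qquad \dot x=f_{e^\rho}(x)-\dot\rho\,Ax.
\end{equation}
As $\rho\to\infty$, the right-hand sides converge to
\[
G(x)=\langle\nabla p(x),F(x)\rangle,\qquad g(x)=F(x)-G(x)Ax.
\]
The local flow $\varphi^\tau$ of $g$ on $\E$ is the {\em dynamics at infinity}. Put
\[
S_\sigma(\xi)=\int_0^\sigma G(\varphi^\tau\xi)\,d\tau .
\]

\begin{lem}
\label{lem-limit}
Let $(\rho_j,x_j)$ be solutions of (\ref{polar}) on a compact interval $J\ni0$.
Assume that the $x_j$ take values in a fixed compact subset of $\E$, that $\min_J\rho_j\to\infty$, and that $x_j(0)\to\xi$.
Then $x_j(\sigma)\to\varphi^\sigma\xi$ and $\rho_j(\sigma)-\rho_j(0)\to S_\sigma(\xi)$ uniformly on $J$.
\end{lem}
\begin{proof}
By (H0) the $x_j$ are uniformly Lipschitz, and every uniform limit of a subsequence solves $\dot x=g(x)$, $x(0)=\xi$.
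This solution is unique because $g$ is locally Lipschitz.
The second limit follows by integrating $\dot\rho_j$.
\end{proof}

Along a divergent solution $\dot\rho$ is eventually bounded and $\rho\to\infty$, so $\tau\to\infty$ as $t\to t_{\max}$.
Let $\omega(y)\subset\E$ be the set of accumulation points of $x(\tau)$ as $\tau\to\infty$.
It is nonempty and compact, and it is invariant by Lemma \ref{lem-limit}.
From $dt=e^{-k\rho}d\tau$ we have the identity
\begin{equation}
\label{identity}
(t_{\max}-t)\,p(y(t))^k=\int_0^\infty e^{-k(\rho(\tau+\sigma)-\rho(\tau))}d\sigma,
\end{equation}
both sides of which may be infinite.
If $|\dot\rho|\le M$, the right-hand side is at least $1/(kM)$.
Thus type I is the slowest possible rate.

\subsection{Invariant measures at infinity}
\begin{dfn}\rm
The {\em mean radial growth} of a compactly supported $\varphi$-invariant probability measure $\mu$ is $\lambda(\mu)=\int G\,d\mu$.
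For a nonempty compact invariant set $K\subset\E$, let $\lambda_-(K)$ and $\lambda_+(K)$ be the minimum and the maximum of $\lambda(\mu)$ over such measures on $K$.
\end{dfn}
Both extrema are attained by ergodic measures, by compactness and ergodic decomposition.
The next lemma is well known (cf.\ \cite{GH,S}).

\begin{lem}
\label{lem-erg}
\begin{enumerate}
\item $\lambda_+(K)=\inf_{L>0}\max_KS_L/L$ and $\lambda_-(K)=\sup_{L>0}\min_KS_L/L$.
\item If each $\xi\in K$ has some $\sigma>0$ with $S_\sigma(\xi)>0$, then $\lambda_-(K)>0$.
If each $\xi\in K$ has some $\sigma>0$ with $S_\sigma(\xi)<0$, then $\lambda_+(K)<0$.
\end{enumerate}
\end{lem}
\begin{proof}
In each part the second assertion is the first one for $-G$.
\par
1. Since $\int S_L\,d\mu=L\lambda(\mu)$, we have $\lambda_+(K)\le\max_KS_L/L$.
Conversely, take the uniform measure on an orbit segment of length $L$ maximizing $S_L$.
Any accumulation point as $L\to\infty$ is invariant, and its mean radial growth is at least the infimum.
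\par
2. By compactness there are $a,L>0$ such that each $\xi\in K$ has $\sigma\in(0,L]$ with $S_\sigma(\xi)\ge a$.
Concatenating such segments gives $S_\tau\ge a(\tau/L-1)-L\max_K|G|$ on $K$. Hence $\lambda_-(K)\ge a/L$.
\end{proof}

\section{Blow-up solutions and their asymptotic behavior}
\label{sec-blow}
We first decide when a given divergent solution is of type I, and then construct blow-up solutions.
For $\xi$ in a compact invariant subset of $\E$, put
\[
X(\xi)=\int_0^\infty e^{-kS_\sigma(\xi)}d\sigma\in(0,\infty].
\]
This is the maximal existence time of the solution of $Y'=F(Y)$, $Y(0)=\xi$.

\subsection{Type-I blow-up}

\begin{thm}[Characterization of type-I blow-up]
\label{thm-typeI}
Let $y$ be a divergent solution of (\ref{ode}) and $K=\omega(y)$. The following are equivalent.
\begin{description}
\item[(a)] $y$ is a type-I blow-up solution.
\item[(b)] $X(\xi)<\infty$ for every $\xi\in K$.
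\item[(c)] $\lambda_-(K)>0$.
\end{description}
In this case $X$ is continuous on $K$. For any positive continuous extension $\bar X$ of $X|_K$ to $\E$ and all $i$,
\begin{equation}
\label{profile}
y_i(t)=\theta^{-\alpha_i/k}\left\{\bar X(x(\tau))^{\alpha_i/k}x_i(\tau)+o(1)\right\}\quad\text{as }t\to t_{\max}.
\end{equation}
Moreover, $\theta^{1/k}p(y(t))$ converges if and only if $G$ is constant on $K$, and the limit is then $(kG)^{-1/k}$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Let $\tau_j\to\infty$ and $x(\tau_j)\to\xi$.
By Lemma \ref{lem-limit}, the integrand in (\ref{identity}) at $\tau=\tau_j$ converges pointwise to $e^{-kS_\sigma(\xi)}$.
Fatou's lemma gives $X(\xi)<\infty$.
\par
(b)$\Rightarrow$(c). If $X(\xi)<\infty$, then $S_\sigma(\xi)>0$ for some $\sigma>0$. Apply Lemma \ref{lem-erg}-2.
\par
(c)$\Rightarrow$(a). By Lemma \ref{lem-erg}-1 there are $a,L>0$ with $S_L\ge2aL$ on $K$.
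Lemma \ref{lem-limit} then shows that $\rho(\tau+L)-\rho(\tau)\ge aL$ for all large $\tau$.
Since $\dot\rho$ is bounded, the integrand in (\ref{identity}) is at most $Ce^{-ka\sigma}$, uniformly for large $\tau$.
This proves (a).
\par
The same majorant applies to $e^{-kS_\sigma}$ on $K$, so $X$ is continuous there.
By dominated convergence, $\theta p(y)^k\to X(\xi)$ along every sequence $\tau_j\to\infty$ with $x(\tau_j)\to\xi$.
Therefore $\theta p(y)^k-\bar X(x(\tau))\to0$, which gives (\ref{profile}).
Finally, $\theta p(y)^k$ converges exactly when $X$ is constant on $K$.
Differentiating $X(\varphi^\tau\xi)=e^{kS_\tau(\xi)}\int_\tau^\infty e^{-kS_\sigma(\xi)}d\sigma$ gives $\dot X=kGX-1$.
Hence $G=1/(kX)$ if $X$ is constant. The converse is clear from the definition of $X$.
\end{proof}

\begin{rem}\rm
If $K$ is an equilibrium $x_*$, condition (c) reads $G(x_*)>0$.
If $K$ is a periodic orbit, it says that $G$ has positive mean.
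In the latter case $X$ is the periodic scaling function of \cite{M26}, and it is in general not constant.
The relation $p(y)\sim c\,\theta^{-1/k}$ in the periodic theorem of \cite{M18} should therefore be read as a two-sided bound.
\end{rem}

To compare with \cite{M18,M25}, let $\bar g$ be the desingularized vector field on $\{x\in U\mid p(x)\le1\}$ for the quasi-Poincar\'e or the quasi-parabolic compactification.
We need only the following properties, which follow directly from the formulas in those papers.
The restriction of $\bar g$ to $\E$ is $g$, and the image of a divergent solution has limit set $\omega(y)$.
The function $w=1-p^{2c}$ satisfies $\dot w=-m\bar Gw$, where $\bar G$ is a continuous extension of $G$, and $m=2c$ or $m=1$, respectively.

\begin{cor}[Hyperbolic sets and normally hyperbolic manifolds]
\label{cor-hyp}
Let $N\subset\E$ be compact and invariant, and let $\bar g$ be $C^1$ near $N$.
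Assume that there is a continuous invariant splitting $T_N\R^n=E^s\oplus E^c\oplus E^u$ with $E^c\subset T\E$, such that $E^s$ and $E^u$ are uniformly exponentially contracted in forward and backward time, respectively.
Then every divergent solution with $\omega(y)\subset N$ is a type-I blow-up solution and satisfies (\ref{profile}).
\end{cor}

\begin{proof}
Let $\bar\varphi$ be the flow of $\bar g$.
Differentiating $w\circ\bar\varphi^\sigma=w\exp(-m\int_0^\sigma\bar G\circ\bar\varphi^\tau d\tau)$ at $\xi\in N$, where $w=0$, gives
$dw\circ D\bar\varphi^\sigma(\xi)=e^{-mS_\sigma(\xi)}dw$.
Let $d^s$ and $d^u$ be the norms of $dw$ on $E^s$ and $E^u$.
Their zero sets are invariant, and they are disjoint because $dw$ vanishes on $E^c$.
For some $C,a>0$ and all $\sigma\ge0$,
\begin{equation}
\label{dsdu}
e^{-mS_\sigma(\xi)}d^s(\xi)\le Ce^{-a\sigma}d^s(\varphi^\sigma\xi),\qquad
d^u(\varphi^\sigma\xi)\le Ce^{-a\sigma}e^{-mS_\sigma(\xi)}d^u(\xi).
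\end{equation}
For large $L$, the map $\varphi^L$ therefore at least halves $d^u/d^s$.
In terms of $q=d^u/(d^s+d^u)$, this means $q\circ\varphi^L\le q/(2-q)$.
Extend $q$ to a continuous function $\E\to[0,1]$ and put $q_j=q(x(jL))$.
By Lemma \ref{lem-limit},
\[
q_{j+1}\le\frac{q_j}{2-q_j}+o(1).
\]
Suppose that $q_j\le1-\epsilon$ infinitely often, for some $\epsilon\in(0,1)$.
Then this holds for all large $j$, and $\bar q=\limsup q_j<1$ satisfies $\bar q\le\bar q/(2-\bar q)$, so $\bar q=0$.
Thus $q_j\to0$ or $q_j\to1$.
Every point of $\omega(y)$ lies on the orbit of an accumulation point of $x(jL)$. Hence $q\equiv0$ or $q\equiv1$ on $\omega(y)$.
\par
If $q\equiv1$, then (\ref{dsdu}) gives $S_\sigma\to-\infty$ uniformly on $\omega(y)$.
By Lemma \ref{lem-limit}, this contradicts $\rho\to\infty$.
Hence $q\equiv0$, and (\ref{dsdu}) gives $S_\sigma\to+\infty$ on $\omega(y)$. So $\lambda_-(\omega(y))>0$.
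\end{proof}

\subsection{Ergodic blow-up}
Theorem \ref{thm-typeI} presupposes a divergent solution.
In the hyperbolic theory such solutions come from stable manifolds.
The next theorem obtains them from a single inequality.

\begin{thm}[Ergodic blow-up]
\label{thm-erg}
Assume (H1).
Let $\mu$ be an ergodic invariant probability measure with compact support $K\subset\E$ and $\lambda=\lambda(\mu)>0$.
Then for $\mu$-almost every $\xi$, the solution of $Y'=F(Y)$, $Y(0)=\xi$, blows up.
For each $\eta\in(0,\delta/k)$, there is a solution $y$ of (\ref{ode}) which blows up at the same time and satisfies
\begin{equation}
\label{shadow}
p(Y(t))^{-A}\big(y(t)-Y(t)\big)=O(\theta^\eta).
\end{equation}
Moreover,
\begin{equation}
\label{rates}
\omega(y)=K,\qquad p(y(t))=\theta^{-1/k+o(1)},\qquad
\lim_{t\to t_{\max}}\frac{1}{|\log\theta|}\int_{t_0}^tp(y)^k\,dt'=\frac1{k\lambda}.
\end{equation}
\end{thm}

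\begin{proof}
Write $\xi_\tau=\varphi^\tau\xi$, $R(\tau)=e^{S_\tau(\xi)}$ and $B(\tau)=DF(\xi_\tau)-G(\xi_\tau)A$.
By Birkhoff's theorem, almost every $\xi$ has $\omega$-limit set $K$ and satisfies $R(\tau)=e^{\lambda\tau+o(\tau)}$.
By Oseledets' theorem (see \cite{BP}), for almost every $\xi$ the system $\dot v=B(\tau)v$ has a fundamental matrix $\Phi$ with columns $u_1,\dots,u_n$ such that
\[
|u_j(\tau)|=e^{\chi_j\tau+o(\tau)},\qquad|\det\Phi(\tau)|=e^{(\chi_1+\dots+\chi_n)\tau+o(\tau)}
\]
for some real numbers $\chi_j$. Fix $\xi$ with all these properties.
Let $u_j^*$ be the rows of $\Phi^{-1}$.
Cramer's rule and Hadamard's inequality give $|u_j^*|\le\prod_{i\ne j}|u_i|/|\det\Phi|$.
Hence, for each $\epsilon>0$,
\begin{equation}
\label{green}
|u_j(\tau)|\,|u_j^*(\sigma)|\le C_\epsilon e^{\chi_j(\tau-\sigma)+\epsilon(\tau+\sigma)}\qquad(\tau,\sigma\ge0).
\end{equation}
\par
We have $Y=R^A\xi_\tau$ with $dt=R^{-k}d\tau$. So $Y$ blows up, and
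\begin{equation}
\label{theta}
\theta=\int_\tau^\infty R^{-k}d\sigma=e^{-k\lambda\tau+o(\tau)}.
\end{equation}
Keeping this relation between $t$ and $\tau$, we look for $y$ in the form $y=R^A(\xi_\tau+v)$.
Then (\ref{ode}) is equivalent to $\dot v=B(\tau)v+h(\tau,v)$, where
\[
h(\tau,v)=\{F(\xi_\tau+v)-F(\xi_\tau)-DF(\xi_\tau)v\}+(f_{R(\tau)}-F)(\xi_\tau+v).
\]
Choose $b,b_1$ with $k\lambda\eta<b<b_1<\delta\lambda$.
For small $|v|$ and large $\tau$, the function $h$ is continuous and, by (H1),
\[
|h(\tau,v)|\le C\big(|v|^{1+\gamma}+e^{-b_1\tau}\big).
\]
Take $\epsilon>0$ so small that $3\epsilon\le\min\{\gamma b,b_1-b\}$ and that no $\chi_j$ lies in $(-b-2\epsilon,-b)$.
\par
For large $\tau_0$, let $\mathcal B$ be the set of continuous $v:[\tau_0,\infty)\to\R^n$ with $|v(\tau)|\le e^{-b\tau}$.
It is convex and closed in the topology of locally uniform convergence. Define
\begin{align*}
(\mathcal Tv)(\tau)={}&\sum_{\chi_j<-b}\int_{\tau_0}^\tau u_j(\tau)u_j^*(\sigma)h(\sigma,v(\sigma))\,d\sigma\\
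&-\sum_{\chi_j\ge-b}\int_\tau^\infty u_j(\tau)u_j^*(\sigma)h(\sigma,v(\sigma))\,d\sigma .
\end{align*}
For $v\in\mathcal B$ we have $|h(\sigma,v(\sigma))|\le2Ce^{-\epsilon\tau_0}e^{-(b+2\epsilon)\sigma}$.
In the first sum $\chi_j(\tau-\sigma)\le-(b+2\epsilon)(\tau-\sigma)$, and in the second $\chi_j(\tau-\sigma)\le-b(\tau-\sigma)$.
By (\ref{green}), every integrand is therefore bounded by
\[
2CC_\epsilon e^{-\epsilon\tau_0}e^{-b\tau}e^{-\epsilon|\tau-\sigma|}.
\]
Thus $\mathcal T\mathcal B\subset\mathcal B$ as soon as $2nCC_\epsilon e^{-\epsilon\tau_0}\le\epsilon$, and $\mathcal T$ is continuous by dominated convergence.
Since $\frac d{d\tau}\mathcal Tv=B\,\mathcal Tv+h(\tau,v)$, the image is locally equicontinuous, and hence relatively compact.
The Schauder--Tychonoff theorem gives a fixed point $v$, and so a solution $y$ of (\ref{ode}).
\par
Now (\ref{shadow}) follows from $|v|\le e^{-b\tau}$, (\ref{theta}) and $b>k\lambda\eta$.
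Also $p(y)/R\to1$ and $p(y)^{-A}y-\xi_\tau\to0$.
In particular $\int_{t_0}^tp(y)^kdt'=\tau+o(\tau)$, and (\ref{rates}) follows from (\ref{theta}).
\end{proof}

\subsection{Criteria for the existence of blow-up solutions}

\begin{thm}[Existence of type-I blow-up]
\label{thm-exist}
Under (H1) the following are equivalent.
\begin{description}
\item[(a)] The system (\ref{ode}) has a type-I blow-up solution.
\item[(b)] The system $Y'=F(Y)$ has a type-I blow-up solution.
\item[(c)] Some nonempty compact invariant set $K\subset\E$ has $\lambda_-(K)>0$.
\end{description}
Every $K$ as in (c) contains $\omega(y)$ for some type-I blow-up solution $y$ of (\ref{ode}).
\end{thm}
\begin{proof}
Theorem \ref{thm-typeI} shows that (a) implies (c).
Given $K$ as in (c), apply Theorem \ref{thm-erg} to any ergodic measure on $K$.
The resulting solution has $\omega(y)\subset K$, so it is of type I by Theorem \ref{thm-typeI}.
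The same argument with $f=F$ gives (b)$\Leftrightarrow$(c).
\end{proof}

In the rest of the paper all $\alpha_i$ are positive.
Then $\E$ is diffeomorphic to $S^{n-1}$, and we put
\[
\Lambda=\Lambda(F)=\lambda_+(\E).
\]
We call (\ref{ode}) {\em dissipative} if all solutions are global in forward time and eventually remain in one fixed compact set.
The first part of the next theorem is classical in substance (cf.\ \cite{R}).

\begin{thm}[Trichotomy]
\label{thm-tri}
\begin{enumerate}
\item If $\Lambda<0$, then (\ref{ode}) is dissipative.
\item If $\Lambda>0$ and (H1) holds, then (\ref{ode}) has a blow-up solution. More precisely,
\[
\min_y\ \liminf_{t\to t_{\max}}\frac1{|\log\theta|}\int_{t_0}^tp(y)^k\,dt'=\frac1{k\Lambda},
\]
where the minimum is over all blow-up solutions.
\item If $\Lambda=0$, then (\ref{ode}) has no type-I blow-up solution, but $y'=F(y)+p(y)^{k/2}Ay$ has a blow-up solution.
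\end{enumerate}
In particular, blow-up is absent for every choice of lower-order terms if and only if $\Lambda<0$.
\end{thm}

\begin{proof}
Let $M$ bound $|\dot\rho|$ on $\{\rho\ge0\}$.
Given $\Lambda'>\Lambda$, Lemma \ref{lem-erg} provides $L$ with $\max_\E S_L<\Lambda'L$.
By Lemma \ref{lem-limit} and compactness, there is $\rho_0>ML$ such that every solution satisfies
\begin{equation}
\label{upper}
\rho(\tau+L)\le\rho(\tau)+\Lambda'L\quad\text{whenever }\rho(\tau)\ge\rho_0 .
\end{equation}
\par
1. Take $\Lambda'<0$.
Every solution reaches $\{p\le e^{\rho_0}\}$.
Each later excursion from this set lasts less than $L$ in $\tau$, and so stays in $\{p\le e^{\rho_0+ML}\}$.
\par
2. For a blow-up solution, (\ref{upper}) gives $\limsup\rho/\tau\le\Lambda$, and (\ref{identity}) gives $\theta\ge e^{-k\rho}/(kM)$.
Hence $|\log\theta|\le(k\Lambda+o(1))\tau$.
Since $\tau$ is the integral in the statement up to a constant, the lower bound follows.
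It is attained by Theorem \ref{thm-erg}, applied to an ergodic $\mu$ with $\lambda(\mu)=\Lambda$.
\par
3. The first assertion follows from Theorem \ref{thm-typeI}.
By Lemma \ref{lem-erg}-2, there is $\xi$ with $S_\tau=S_\tau(\xi)\ge0$ for all $\tau\ge0$.
For the modified system, (\ref{polar}) reads $\dot x=g(x)$, $\dot\rho=G(x)+e^{-k\rho/2}$.
Its solution with $x(0)=\xi$ and $\rho(0)=0$ satisfies
\[
e^{k\rho/2}=e^{kS_\tau/2}J,\qquad J=1+\frac k2\int_0^\tau e^{-kS_\sigma/2}d\sigma .
\]
Thus $e^{-k\rho}\le e^{-kS_\tau/2}J^{-2}=2\dot J/(kJ^2)$, and $t_{\max}\le2/k$.
As $\rho\ge0$ has bounded derivative and $e^{-k\rho}$ is integrable, $\rho\to\infty$.
\end{proof}

\begin{rem}\rm
\label{rem-critical}
When $\Lambda=0$, lower-order terms can decide the matter even for polynomials.
All solutions of $u'=uv$, $v'=0$ are global.
The system $u'=uv$, $v'=u$ has the same principal part of type $(1,1)$, and has the solution $(u,v)=(2\theta^{-2},2\theta^{-1})$.
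\end{rem}

\begin{cor}[Polynomial vector fields]
\label{cor-poly}
Let $n,d\ge2$, $\alpha=(1,\dots,1)$ and $k=d-1$.
In the space of polynomial vector fields on $\R^n$ of degree at most $d$, the set $\{\Lambda=0\}$ is nowhere dense and has Lebesgue measure zero.
Every vector field outside this set is dissipative if $\Lambda<0$, and has a blow-up solution with $|y(t)|=\theta^{-1/(d-1)+o(1)}$ if $\Lambda>0$.
\end{cor}
\begin{proof}
Only the first assertion remains to be proved.
By Lemma \ref{lem-erg}-1, $\Lambda$ is an upper semicontinuous function of the coefficients.
Let $d$ be odd.
Adding $a|y|^{d-1}y$ to $f$ leaves $g$ unchanged and adds $a$ to $\Lambda$.
So $\{\Lambda=0\}$ meets each line in this direction once, and it is null by Fubini's theorem.
It lies in the boundary of the open set $\{\Lambda<0\}$, and hence is nowhere dense.
\par
For even $d$ we use a classical degree argument (cf.\ \cite{KY}).
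Outside the resultant hypersurface, $F$ has no zero on $S^{n-1}$.
The even map $F/|F|$ has even degree, so it is not homotopic to the identity.
Hence $F(\xi)=-a\xi$ for some $\xi\in S^{n-1}$ and $a>0$.
Then $-\xi$ is an equilibrium of $g$ with $G(-\xi)=a$, and $\Lambda>0$.
\end{proof}

\begin{cor}[Low dimensions]
\label{cor-low}
Assume (H1) and $n\le3$.
Then (\ref{ode}) has a type-I blow-up solution if and only if $\Lambda>0$.
In that case it has one for which $\omega(y)$ is an equilibrium or a periodic orbit.
\end{cor}
\begin{proof}
By Poincar\'e recurrence and the Poincar\'e--Bendixson theorem, every ergodic measure of a flow on a sphere of dimension at most two is carried by an equilibrium or a periodic orbit.
Such an orbit carries only one invariant probability measure. Apply Theorem \ref{thm-exist}.
\end{proof}

\section{Demonstration 1}
\label{sec-d1}
In all demonstrations $\alpha=(1,\dots,1)$, so that $p(y)=|y|$ and $\E=S^{n-1}$.
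Since Theorem \ref{thm-typeI} needs only (H0), one may hope to weaken the decay required in (H1).
No weakening of the rate is possible.

\begin{thm}
\label{thm-sharp}
Let $\varepsilon:\R\to(0,1]$ be smooth and nonincreasing.
Assume that $\varepsilon(\rho)\to0$ as $\rho\to\infty$, but that $\varepsilon(\rho)$ is not $O(e^{-\delta\rho})$ for any $\delta>0$.
Then for each $k>0$ there is a vector field $f$ on $\R^4$ with principal part $F$, both $C^\infty$ off the origin, such that
\[
|f(y)-F(y)|\le C\varepsilon(\log|y|)\,|y|^{k+1},
\]
$Y'=F(Y)$ has type-I blow-up solutions, and every solution of $y'=f(y)$ is global in forward time and tends to $0$.
\end{thm}

\begin{proof}
We use a Liouville rotation on an invariant torus at infinity.
Put $H=-\log\varepsilon$. This function is nondecreasing, and $\liminf_{\rho\to\infty}H(\rho)/\rho=0$.
Let $q_1=3$. Given $q_j$, put $a_j=e^{-q_j}$, choose an integer $N_j\ge3$ such that
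\begin{equation}
\label{choice}
D_j:=\frac{a_jN_j}4\ge\max\Big\{H(20N_j),\ 2\sum_{i<j}N_i\Big\},
\end{equation}
and set $q_{j+1}=N_jq_j$.
Let $\varpi=\sum_i1/q_i$ and $m_j=q_j\sum_{i\le j}1/q_i$.
Then $m_j$ is an integer in $[1,q_j]$, and $\nu_j:=q_j\varpi-m_j\in[1/N_j,2/N_j]$.
The function
\[
a(\vartheta_1,\vartheta_2)=\sum_ja_j\cos(q_j\vartheta_2-m_j\vartheta_1)
\]
is smooth on the torus, and $|a|\le1/8$.
\par
On $S^3\subset\mathbb C^2$ put $u=|x_1|^2-|x_2|^2$ and $\vartheta_i=\arg x_i$.
Let $\chi:[-1,1]\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$, and zero near $\pm1$.
Define $f$ by $f(0)=0$ and by requiring (\ref{polar}) to be
\[
\dot\rho=1-32u^2,\qquad(\dot\vartheta_1,\dot\vartheta_2)=(1,\varpi),\qquad
\dot u=\chi(u)\{a(\vartheta)u+u^2+\varepsilon(\rho)\}.
\]
The principal part is obtained by deleting $\varepsilon(\rho)$, so the bound on $f-F$ holds.
For $F$, the torus $\{u=0\}$ is invariant and $G=1$ on it. This gives type-I blow-up solutions.
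\par
For $f$ we have $\dot u>0$ at $u=\pm1/4$, so a solution meets each of these levels at most once.
If $|u|>1/4$ for all large $\tau$, then $\dot\rho\le-1$ eventually, and the solution is global and tends to $0$.
It remains to exclude solutions with $|u|<1/4$ for all $\tau\ge0$.
Along such a solution let $Q(\tau)=\int_0^\tau a(\vartheta(\sigma))d\sigma$. Then
\begin{equation}
\label{monotone}
\frac d{d\tau}(ue^{-Q})\ge\varepsilon(\rho)e^{-Q}.
\end{equation}
Take $j$ with $\rho(0)+4\pi N_j\le20N_j$.
Since $\dot\rho\le1$, (\ref{choice}) gives $\varepsilon(\rho(\tau))\ge e^{-D_j}$ on $[0,4\pi N_j]$.
This interval contains times $\tau_1<\tau_2<\tau_3$, with spacing $\pi/\nu_j>1$, at which $q_j\vartheta_2-m_j\vartheta_1$ equals $\pi/2$, $3\pi/2$ and $5\pi/2$ modulo $2\pi$.
\par
Consider the two differences $Q(\tau_1)-Q(\tau_2)$ and $Q(\tau_3)-Q(\tau_2)$.
The $j$-th term of $a$ contributes $2a_j/\nu_j\ge4D_j$ to each.
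The terms with $i<j$ contribute at most $\sum_{i<j}2a_i/\nu_i\le D_j$ in absolute value.
Those with $i>j$ contribute at most $\pi N_j\sum_{i>j}a_i\le2\pi N_ja_j^3\le D_j$.
So both differences are at least $2D_j$.
Integrate (\ref{monotone}) over $[\tau_1,\tau_3]$, and use $Q\le Q(\tau_2)+1/8$ on $[\tau_2,\tau_2+1]$. We obtain
\[
\tfrac12e^{-2D_j}e^{-Q(\tau_2)}\ge e^{-D_j}e^{-1/8}e^{-Q(\tau_2)},
\]
which is impossible because $e^{1/8}<2$.
\end{proof}

\section{Demonstration 2}
\label{sec-d2}
Next we ask whether $\Lambda>0$ always yields type-I blow-up, as it does for $n\le3$.
The answer is negative.
The example is built on a linear flow on a torus with stopping points, known as a Stepanoff flow \cite{O}.
\par
Let $1<k<m$ with $m$ an integer, let $\nu_1,\dots,\nu_m$ be rationally independent, and let $b>0$.
On $\mathbb C^m=\R^{2m}$ put $V(z)=|{\rm Im}\,z|^k$ and
\begin{equation}
\label{stepanoff}
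F_j(z)=\left\{(1+i\nu_j)V(z)-b|z|^k\right\}z_j,\qquad j=1,\dots,m.
\end{equation}
For $(m,k)=(3,2)$ this is a cubic polynomial vector field on $\R^6$.
For $(m,k)=(2,3/2)$ it is a locally $C^{1,1/2}$ vector field on $\R^4$.
Let $d\vartheta$ be the normalized Haar measure on $\mathbb T=\{|z_1|^2=\dots=|z_m|^2=1/m\}$, and put $I=\int_{\mathbb T}V^{-1}d\vartheta$.
On $\mathbb T$, the function $V$ is comparable to the $k$-th power of the distance to a finite set. Hence $I<\infty$.

\begin{thm}
\label{thm-noI}
Let $0<b<1/I$.
Every $f$ satisfying (H1) with principal part (\ref{stepanoff}) has blow-up solutions, and none of them is of type I.
\end{thm}
\begin{proof}
On the unit sphere, $G=V-b$ and $g_j(x)=i\nu_jV(x)x_j$.
Thus $g$ is $V$ times a linear rotation field, and $\mu=(IV)^{-1}d\vartheta$ is an invariant probability measure.
It satisfies $\lambda(\mu)=1/I-b>0$, so Theorem \ref{thm-tri} gives blow-up solutions.
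\par
Let $K\subset\E$ be nonempty, compact and invariant.
If $V>0$ on $K$, then $K$ is invariant under the linear rotation.
It then contains a whole torus $\{|x_j|=r_j\text{ for all }j\}$, and hence the real point $(r_1,\dots,r_m)$, where $V=0$.
This contradiction shows that $K$ contains a zero of $V$.
Such a point is an equilibrium with $G=-b$, so $\lambda_-(K)<0$.
Theorem \ref{thm-typeI} excludes type I.
\end{proof}

Thus the restriction $n\le3$ in Corollary \ref{cor-low} is optimal.
In this example the horizon has no nonconstant periodic orbit, and $G<0$ at all its equilibria.
No test based on stationary or periodic blow-up can detect these blow-up solutions.

\section{Demonstration 3}
\label{sec-d3}
The last example is degenerate, and one may still expect typical blow-up solutions of typical systems to be of type I.
This also fails.
Chaotic blow-up has been observed numerically, for instance in \cite{Ma}, and we determine its rate for a robust class of systems.
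\par
Let $f$ be a polynomial of degree $k+1$.
Let $K\subset S^{n-1}$ be a hyperbolic attractor of $\varphi$, that is, an attracting basic set which is not a single orbit.
Let $\mu$ be its Sinai--Ruelle--Bowen measure.
Hyperbolicity here refers only to directions tangent to the horizon, unlike in Corollary \ref{cor-hyp}. We assume
\begin{equation}
\label{mixed}
\lambda(\mu)>0,\qquad G\text{ has negative mean on some periodic orbit in }K.
\end{equation}

\subsection{Dynamics at infinity}
We recall the following facts from \cite{B,BR}.
The flow on $K$ is a finite-to-one H\"older factor of the suspension of a mixing subshift of finite type $(\Sigma,T)$ under a positive H\"older roof function.
The measure $\mu$ is the image of the normalized product of Lebesgue measure with the equilibrium state $m_0$ of a H\"older function $\psi$.
Here $\psi$ is minus the logarithm of the unstable Jacobian over one return, and its pressure is $P(\psi)=0$.
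The conditional measures of $\mu$ on weak unstable manifolds are absolutely continuous.
\par
Let $\Gamma:\Sigma\to\R$ be the integral of $G$ over one return.
Denote Birkhoff sums by $\psi_\ell$ and $\Gamma_\ell$.
Put $\mathcal P(q)=P(\psi-q\Gamma)$, and let $m_q$ be the unique equilibrium state of $\psi-q\Gamma$.
Then $m_q$ is ergodic, $\mathcal P$ is convex, and $\mathcal P'(q)=-\int\Gamma\,dm_q$.
The $m_q$-measure of a cylinder of length $\ell$ is comparable to $\exp(\psi_\ell-q\Gamma_\ell-\ell\mathcal P(q))$ at any of its points, and $\Gamma_\ell$ has uniformly bounded oscillation on it.
Finally, there is $\ell_0$ such that
\begin{equation}
\label{mixing}
m_0(E\cap E')\ge\tfrac12m_0(E)m_0(E')
\end{equation}
whenever $E$ and $E'$ depend on blocks of coordinates separated by at least $\ell_0$ places.
\par
By (\ref{mixed}) and the variational principle, $\mathcal P'(0)<0$ and $\mathcal P(q)\to\infty$ as $q\to\infty$.
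Since $\mathcal P(0)=0$, the function $\mathcal P$ has a unique positive zero $\beta$, and $\mathcal P'(\beta)>0$.
Tail exponents defined by such an equation go back to Kesten \cite{Ke}; see Keller \cite{Kel} for chaotic driving.

\begin{lem}
\label{lem-log}
For $\mu$-almost every $\xi$, $\displaystyle\limsup_{\tau\to\infty}\frac{\log X(\varphi^\tau\xi)}{\log\tau}=\frac k\beta$.
\end{lem}
\begin{proof}
On the fiber over $\zeta\in\Sigma$, the function $X$ is comparable to $Z(\zeta)=\sum_{\ell\ge0}e^{-k\Gamma_\ell(\zeta)}$.
The time of the $j$-th return is comparable to $j$.
It suffices to show that $\limsup_j\log Z(T^j\zeta)/\log j=k/\beta$ for $m_0$-almost every $\zeta$.
\par
For $0<q<\beta$, the integrals $\int e^{-q\Gamma_\ell}dm_0\le Ce^{\ell\mathcal P(q)}$ decay exponentially.
Hence $Z^{q/k}$ is integrable, by subadditivity if $q\le k$ and by Minkowski's inequality otherwise.
So $\sum_jm_0(Z>j^{k/q})<\infty$, and the Borel--Cantelli lemma bounds the upper limit by $k/q$. Let $q\to\beta$.
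\par
For the lower bound put $a=\mathcal P'(\beta)$ and take $0<\epsilon<a$.
Let $E_\ell$ be the union of the cylinders of length $\ell$ which contain a point with $|\Gamma_\ell+a\ell|\le\epsilon\ell$.
The ergodic theorem gives $m_\beta(E_\ell)\to1$.
On each of these cylinders, the ratio of $m_0$ to $m_\beta$ is comparable to $e^{\beta\Gamma_\ell}$. Therefore, for large $\ell$,
\[
m_0(E_\ell)\ge C^{-1}e^{-\beta(a+\epsilon)\ell},\qquad Z\ge C^{-1}e^{k(a-\epsilon)\ell}\ \text{ on }E_\ell .
\]
Let $N_\ell=e^{\beta(a+2\epsilon)\ell}$.
By (\ref{mixing}), the probability that $T^j\zeta\notin E_\ell$ for all positive multiples $j\le N_\ell$ of $\ell+\ell_0$ is at most
$(1-m_0(E_\ell)/2)^{\lfloor N_\ell/(\ell+\ell_0)\rfloor}$.
This is summable in $\ell$.
Almost surely, for all large $\ell$, there is thus $j\in[\ell,N_\ell]$ with $T^j\zeta\in E_\ell$.
The upper limit is then at least $k(a-\epsilon)/\{\beta(a+2\epsilon)\}$. Let $\epsilon\to0$.
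\end{proof}

\subsection{Blow-up solutions}
\begin{thm}[Chaotic blow-up]
\label{thm-chaos}
Under (\ref{mixed}), there is a set of initial data of positive Lebesgue measure whose solutions blow up and satisfy
\begin{equation}
\label{loglaw}
\limsup_{t\to t_{\max}}\frac{\log\big(\theta^{1/k}|y(t)|\big)}{\log|\log\theta|}=\frac1\beta .
\end{equation}
In particular, they are not of type I.
For each $n\ge4$, there is an odd $d$ such that the hypotheses hold on a nonempty open set of polynomial vector fields of degree $d$ on $\R^n$.
\end{thm}

We use Pesin's theory in the following form \cite{BP,PS}.
Consider a $C^2$ diffeomorphism of a compact manifold with an invariant probability measure.
Almost every point has a local stable disc, tangent to the sum of the Oseledets spaces with negative exponents, whose points approach its orbit exponentially.
On compact sets of measure arbitrarily close to one, these discs have uniform size and vary continuously in the $C^1$ topology.
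The holonomies along them between nearby transversals are absolutely continuous.
The way we apply this follows the construction of riddled basins in \cite{AYYK}.

\begin{proof}
In the variables $(s,x)$ with $s=e^{-\rho}$, the system (\ref{polar}) is polynomial in $s$.
It extends smoothly across $s=0$ and, after a cutoff away from $s=0$, to a flow on a compact manifold.
We apply the above theory to its time-one map and to $\mu$.
The Lyapunov exponents are those on the horizon together with $-\lambda(\mu)<0$.
Hence the stable discs are complementary to the weak unstable manifolds of $K$, which lie in $\{s=0\}$.
\par
Take one of the above compact sets, $K'$, with $\mu(K')>0$.
We may assume that its points satisfy Lemma \ref{lem-log} and $S_\tau(\xi)/\tau\to\lambda(\mu)$.
Some local weak unstable manifold $W$ meets $K'$ in a set of positive volume.
In a chart, foliate a small neighborhood of a density point of this set by translates of $W$.
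By absolute continuity, every nearby translate meets the union of the stable discs of $K'\cap W$ in a set of positive volume.
By Fubini's theorem, this union has positive measure in $\{s>0\}$.
\par
Consider a point with $s>0$ on the disc of $\xi\in K'$.
Both $s(\tau)$ and $x(\tau)-\varphi^\tau\xi$ decay exponentially.
So $\dot\rho-G(\varphi^\tau\xi)$ is integrable, and $\rho(\tau)-S_\tau(\xi)$ converges.
By (\ref{identity}) the solution blows up, with
\[
\frac{\theta|y|^k}{X(\varphi^\tau\xi)}\to1,\qquad\frac{|\log\theta|}\tau\to k\lambda(\mu).
\]
Lemma \ref{lem-log} gives (\ref{loglaw}).
\par
The hypotheses are $C^2$-open conditions on $F|_{S^{n-1}}$.
Indeed, by structural stability the perturbed attractors are coded by the same $\Sigma$, with $\psi$ and $\Gamma$ uniformly close to the original ones.
The measure $m_0$ depends continuously on $\psi$, because it is unique and entropy is upper semicontinuous on $\Sigma$.
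\par
To realize the hypotheses, place the suspension of a Plykin attractor \cite{P} in a solid torus inside an open hemisphere of $S^{n-1}$, making it normally attracting if $n>4$.
Extend this to a smooth odd vector field $g$ on the sphere.
Choose a smooth even $G$ with values in $[-1,1]$, equal to $-1$ on one periodic orbit of $K$, and equal to $1$ on $K$ outside a small neighborhood of that orbit.
The orbit is $\mu$-null, so (\ref{mixed}) holds.
Approximate the odd map $g(x)+G(x)x$ in $C^2$ by an odd polynomial map.
Multiplying its terms by powers of $|x|^2$ makes it homogeneous of one odd degree $d\ge3$.
All nearby principal parts, with arbitrary terms of lower degree, satisfy the hypotheses.
\end{proof}

\section{Conclusion}
Blow-up for asymptotically quasi-homogeneous systems is governed by the mean radial growth of invariant measures at infinity.
One measure with positive growth produces blow-up solutions.
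The rate is of type I exactly when all measures on the limit set have positive growth.
The following questions remain.

\subsection*{The critical case}
When $\Lambda=0$, we have excluded type-I blow-up, but we have no criterion for faster blow-up of a given system.
By Remark \ref{rem-critical}, such a criterion must involve the lower-order terms.
We also do not claim that the sign of $\Lambda$ is computable in general; compare \cite{SLL}.

\subsection*{Regularity and dimension}
The decay assumption in (H1) is optimal, but we do not know whether Theorem \ref{thm-erg} holds for principal parts which are only $C^1$.
We also do not know whether the phenomenon of Theorem \ref{thm-noI} occurs for polynomial vector fields in dimensions four and five.

\end{document}
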